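\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\K{{\mathbb K}}
\def\cala{{\mathcal A}}
\def\calb{{\mathcal B}}
\def\calf{{\mathcal F}}
\def\calw{{\mathcal W}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\gr{{\mathfrak r}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\id{\operatorname{id}}
\def\Proof{\noindent\underbar{Proof}. }

\begin{document}
\thispagestyle{empty}
\begin{center}
{\large\bf MULTILINEAR FORMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\large\bf AND NON-KOSZUL REGULAR ALGEBRAS}
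\end{center}
\vspace{0.5cm}

\begin{abstract}
Dubois-Violette has shown that a homogeneous Koszul algebra which is Gorenstein of finite global dimension is presented and resolved by the derivatives of a twisted cyclic multilinear form. We remove the assumptions of Koszulity, of homogeneity and of generation in degree 1. For $D\geq 3$, a connected graded algebra is Gorenstein of global dimension $D$ with diagonalizable Nakayama automorphism if and only if it is presented and resolved by the derivatives of a preregular $D$-linear form with diagonalizable twist, corrected by a compatible $(D-1)$-linear form. The $D$-linear form is a nontrivial Hochschild cycle of maximal degree. It follows that every Gorenstein connected graded algebra of finite global dimension $D\geq 2$ is obtained from the quadratic algebra of a single preregular form by specializing two generators. The condition on the Nakayama automorphism cannot be dropped from the first result: we construct a noetherian algebra of global dimension 5, generated in degree 1, which has no twisted cyclic volume form.
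\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Let us call {\sl regular} a connected graded algebra which has finite global dimension $D$ and is Gorenstein, with no condition on its growth. The main theorem of \cite{dv} (Theorem 11 there) concerns the regular algebras which are generated in degree 1, $N$-homogeneous and Koszul. Such an algebra is of the form $\cala(w,N)$, which means that its relations are derivatives of a twisted cyclic multilinear form $w$. The other derivatives of $w$ give a free resolution of the trivial module, and for $N=2$ the form $w$ is a nontrivial Hochschild cycle of degree $D$. The quadratic case goes back to \cite{bp}. The theorem has been extended to quivers by Bocklandt, Schedler and Wemyss \cite{bsw}, who state it as an equivalence, and its consequences for the Nakayama automorphism are developed in \cite{ms}.

From dimension 4 on there are regular algebras generated in degree 1 which are not homogeneous \cite{lpwz1}, and these results do not apply to them. Two kinds of extensions are known. In the first, one adds terms of lower degree to the relations but keeps the Koszul property of their leading part, as for the Lie prealgebras of Dubois-Violette and Landi \cite{dvl} and the inhomogeneous superpotentials of Karmazyn \cite{kar}. In the second, due to Van den Bergh \cite{vdb15} in the Calabi-Yau case, the Koszul property is dropped but the conclusion is of a different nature. The potential is then a polynomial of uncontrolled degree in the generators of a differential graded resolution, so that the higher syzygies are among its variables instead of being derived from it.

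Our aim is to drop the Koszul property and to keep the conclusion of \cite{dv}. We show (Theorem \ref{main}) that each regular algebra of dimension $D\geq 3$ with diagonalizable Nakayama automorphism has a presentation
\begin{equation}\label{rel}
W_{\lambda_1\dots\lambda_{D-2}\mu\nu}\,x^\mu x^\nu=W'_{\lambda_1\dots\lambda_{D-2}\mu}\,x^\mu
\end{equation}
where the $W$ are the components of a preregular $D$-linear form $w$ and the $W'$ are those of a $(D-1)$-linear form $w'$. The derivatives of $w$ span a free resolution of the trivial module, $w$ is a nontrivial Hochschild cycle, and the converse holds. This covers all connected graded Calabi-Yau algebras of dimension $\geq 3$. For an arbitrary Nakayama automorphism the same is true after adjoining one normal variable (Corollary \ref{all}), but it is false without this variable (Theorem \ref{counter}). The price of the generalization is that the presentation (\ref{rel}) is neither minimal nor unique. In particular our construction uses auxiliary generators which vanish in the algebra.

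The proof consists in finding a finite-dimensional differential Frobenius algebra, generated in degree 1, which is a model of the Yoneda algebra and from which the regular algebra is recovered by the quadratic-linear duality of Priddy and Positselski \cite{pri}, \cite{pos}. The idea of enlarging a differential algebra until the radical of its pairing is acyclic is due to Lambrechts and Stanley \cite{ls}, who treat simply connected commutative algebras. The extension of an algebra by its dual is also a familiar device, see for instance \cite{msz}. What has to be added is generation in degree 1, since this is the property which allows a multilinear form to carry the whole structure. We obtain it from acyclic algebras which present the ground field, in the spirit of the use of acyclic groups by Kan and Thurston \cite{kt}.

The paper is organized as follows. Section 2 introduces the pairs $(w,w')$ and their algebras. In Section 3 we produce twisted cyclic volume cycles in the bar complex, and in Section 4 we build a Frobenius model from such a cycle. The main theorem is in Section 5 and examples are in Section 6. The counterexample is constructed in Section 7 as a semi-cross product. Section 8 lists what remains open. The auxiliary acyclic algebras are described in an appendix.

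As in \cite{dv}, the field $\K$ is algebraically closed of characteristic zero, and repeated indices are summed. Connected graded algebras are assumed to be finitely generated. Their grading will be called the {\sl weight}, the word {\sl degree} being kept for homological degrees. The augmentation ideal is denoted by $\cala_+$, and isomorphisms between augmented algebras are required to preserve it.

\section{Pairs of multilinear forms}

By a {\sl differential algebra} we mean a graded algebra $C=\oplus_{k\geq 0}C^k$ with $C^0=\K$, equipped with an antiderivation $d$ of degree 1 such that $d^2=0$. If $(e_\lambda)$ is a finite basis of $C^1$, we let $\cala(C)$ be the algebra generated by elements $x^\lambda$ subject to the relations expressed by
\begin{equation}\label{MC}
d\alpha=\alpha^2,\qquad \alpha=e_\lambda\otimes x^\lambda .
\end{equation}
It is augmented by $x^\lambda\mapsto 0$. The homomorphisms of $\cala(C)$ into an algebra $\calb$ are the solutions $\alpha\in C^1\otimes\calb$ of $d\alpha=\alpha^2$. In particular $\cala(C)=\K$ means that $0$ is the only solution for every $\calb$.

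Let $w$ be a $D$-linear form on $\K^{s+1}$, $D\geq 2$, which is {\sl preregular} in the sense of \cite{dv}: it is nondegenerate in its first argument and
\[
w(X_1,\dots,X_D)=w(Q_wX_D,X_1,\dots,X_{D-1})
\]
for some $Q_w\in GL(s+1,\K)$. View $w$ as a linear form $\omega$ on the tensor algebra of $\K^{s+1}$ and divide this algebra by the radical of $(x,y)\mapsto\omega(xy)$. The quotient $\calf(w)$ is a graded Frobenius algebra of top degree $D$ (\cite{dv}, Theorem 9). One has $\omega(xy)=\omega(\theta(y)x)$ where $\theta$ is the automorphism extending $Q_w$. Conversely, a graded Frobenius algebra of top degree $D$ which is generated in degree 1 is $\calf(w)$ for the preregular form $w(X_1,\dots,X_D)=\omega(X_1\cdots X_D)$.

\begin{definition}
A $(D-1)$-linear form $w'$ on $\K^{s+1}$ is compatible with $w$ if there is a differential $d$ making $\calf(w)$ a differential algebra such that $\omega\circ d=0$ and
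\[
w'(X_1,\dots,X_{D-1})=\omega(X_1\cdots X_{D-2}\,dX_{D-1}).
\]
We then call $(w,w')$ a pair of degree $D$ and we set $\cala(w,w')=\cala(\calf(w))$.
\end{definition}

The differential is determined by $w'$. Pairing (\ref{MC}) with the products $e_{\lambda_1}\cdots e_{\lambda_{D-2}}$ shows that $\cala=\cala(w,w')$ is the algebra with relations (\ref{rel}). In particular $\cala(w,0)$ is the quadratic algebra $\cala(w,2)$ of \cite{dv}.

Set $E=\oplus_\lambda\K x^\lambda$ and let $\calw_k\subset E^{\otimes k}$ be the dual of $\calf(w)^k$. It is spanned by the derivatives $W_{\lambda_1\dots\lambda_{D-k}\mu_1\dots\mu_k}x^{\mu_1}\otimes\dots\otimes x^{\mu_k}$, and $\calw_D=\K w$. Let $m:\calw_k\to\calw_{k-1}$ be the transposed of $d$. The relations say that the product in $\cala$ of an element $r\in\calw_2$ is $m(r)$. By (\ref{MC}) one has a complex of free left modules
\begin{equation}\label{Kl}
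0\to\cala\otimes\calw_D\to\cala\otimes\calw_{D-1}\to\dots\to\cala\otimes E\to\cala\to\K\to 0
\end{equation}
and a complex of free right modules
\begin{equation}\label{Kr}
0\to\calw_D\otimes\cala\to\calw_{D-1}\otimes\cala\to\dots\to E\otimes\cala\to\cala\to\K\to 0 .
\end{equation}
Their differentials in degree $k$ are $d_L-m$ and $m+(-1)^{k-1}d_R$, where $d_L$ and $d_R$ multiply the adjacent factor $E$ into $\cala$.

\begin{definition}
The pair $(w,w')$ is regular if $(\ref{Kl})$ and $(\ref{Kr})$ are exact.
\end{definition}

\begin{proposition}\label{conv}
Let $(w,w')$ be a regular pair of degree $D$ and $\cala=\cala(w,w')$. Then, for left as well as for right modules, $\Ext^k_\cala(\K,\cala)$ vanishes for $k\neq D$ and is 1-dimensional for $k=D$. A connected graded algebra isomorphic to $\cala$ is therefore regular of dimension $D$.
\end{proposition}

\Proof Applying $\Hom_\cala(-,\cala)$ to the resolution (\ref{Kl}) gives $\calf(w)\otimes\cala$ with the differential $\varphi\mapsto\alpha\varphi-d\varphi$. Identify $\varphi\in\calf(w)^{D-k}$ with the element $\psi\mapsto\omega(\psi\varphi)$ of $\calw_k$. Multiplication by $\alpha$ becomes $d_R$, and $d$ becomes $(-1)^km$ because $\omega\circ d=0$. Up to signs one obtains the resolution (\ref{Kr}). The other side is treated in the same way. Finally the global dimension of a connected graded algebra is the projective dimension of $\K$. $\square$\\

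A pair can be encoded in a single form.

\begin{proposition}\label{hom}
Let $(w,w')$ be a pair of degree $D$. There is a preregular $(D+1)$-linear form $\tilde w$ on $\K^{s+2}$ such that $\cala(w,w')\simeq\cala(\tilde w,2)/(h-1)$, where $h$ is a central generator of the quadratic algebra $\cala(\tilde w,2)$.
\end{proposition}

\Proof Adjoin to $\calf=\calf(w)$ an element $\xi$ of degree 1 with $\xi x=(-1)^{\deg x}x\xi-dx$. In this Ore extension $\xi^2$ is central, and the quotient by $\xi^2$ is $\calf\oplus\calf\xi$. The pairing defined by the linear form $x+y\xi\mapsto\omega(y)$ vanishes on $\calf\times\calf$ and is perfect on $\calf\times\calf\xi$ and on $\calf\xi\times\calf$. So $\calf\oplus\calf\xi$ is Frobenius of top degree $D+1$ and is generated in degree 1, that is, it is $\calf(\tilde w)$ for a preregular $\tilde w$. The relations of $\cala(\tilde w,2)$ read
\[
0=(\alpha+\xi\otimes h)^2=\alpha^2-de_\lambda\otimes hx^\lambda+e_\lambda\xi\otimes[x^\lambda,h].
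\]
They say that $h$ is central, and they reduce to (\ref{MC}) for $h=1$. $\square$

\section{Volume cycles}

Let $\cala$ be an augmented algebra and let $\tau$ be an automorphism of $\cala$. On $B_k=\cala_+^{\otimes k}$ one defines
\begin{align*}
b'(a_1\otimes\dots\otimes a_k)&=\sum_{i=1}^{k-1}(-1)^{i-1}a_1\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_k,\\
t_\tau(a_1\otimes\dots\otimes a_k)&=(-1)^{k-1}\tau(a_k)\otimes a_1\otimes\dots\otimes a_{k-1}.
\end{align*}
The homology of the bar complex $(B,b')$ is $\Tor^\cala(\K,\K)$, and $t_\tau^k=\tau^{\otimes k}$ on $B_k$. For a bimodule $M$, let ${}^\tau M$ be $M$ with its left action composed with $\tau$. In the normalized Hochschild complex $(\cala\otimes B_k,b)$ with values in ${}^\tau\cala$ one has
\begin{equation}\label{hoch}
b(1\otimes c)=(1-t_\tau)c-1\otimes b'c,\qquad c\in B_k .
\end{equation}

\begin{proposition}\label{vol}
Let $(w,w')$ be a regular pair of degree $D$. The endomorphism $(-1)^{D-1}(Q_w^t)^{-1}$ of $E$ induces an automorphism $\tau$ of $\cala=\cala(w,w')$. The image $\bar w$ of $w$ in $B_D$ is a $b'$-cycle which is not a boundary, and $t_\tau\bar w=\bar w$. Hence $1\otimes\bar w$ is a nontrivial Hochschild $D$-cycle with values in ${}^\tau\cala$.
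\end{proposition}

\Proof For $\deg x+\deg y=D-1$, using $\omega\circ d=0$ twice gives $\omega(x\,dy)=(-1)^{D-1}\omega(d\theta(y)\,x)$. So $\theta d=(-1)^{D-1}d\theta$, and $x\mapsto(-1)^{(D-1)\deg x}\theta^{-1}(x)$ is an automorphism of the differential algebra $\calf(w)$. It induces $\tau$, and $t_\tau\bar w=\bar w$ is the twisted cyclicity of $w$.

The maps $\calw_k\to B_k$ intertwine $m$ and $b'$, by the Leibniz rule and the relations of $\cala$. They define a morphism from (\ref{Kl}) to the bar resolution of $\K$, so they induce isomorphisms in homology. As $\calw_D=\K w$ and $m(w)=0$, the class of $\bar w$ is not zero. By (\ref{hoch}) the chain $1\otimes\bar w$ is a cycle, and the augmentation ${}^\tau\cala\to\K$ sends its class to that of $\bar w$. $\square$\\

In the rest of this section $\cala$ is a regular connected graded algebra of dimension $D\geq 2$. Let $\Omega^k_j$ be the dual of the part of weight $j$ of $B_k$. With concatenation as product and the transposed of $b'$ as differential, $\Omega=\oplus_{k,j}\Omega^k_j$ is a differential algebra generated in degree 1. Its cohomology is $H=\Ext_\cala(\K,\K)$. We shall use the following known results.

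\begin{itemize}
\item[(R1)] The algebra $H$ is Frobenius (\cite{lpwz2}, Corollary D). Thus $H^D$ is 1-dimensional, of some weight $\ell$, and the products $H^k_j\times H^{D-k}_{\ell-j}\to H^D$ are perfect pairings.
\item[(R2)] The algebra $\cala$ is twisted Calabi-Yau (\cite{rrz}, Lemma 1.2). By the duality theorem of \cite{vdb98}, there is therefore a weight-preserving automorphism $\sigma$ of $\cala$ such that $H_k(\cala,{}^\sigma M)\simeq H^{D-k}(\cala,M)$, naturally in the bimodule $M$.
\end{itemize}

We call $\sigma$ the {\sl Nakayama automorphism}; it is the inverse of the one of \cite{rrz}. The algebra is Calabi-Yau when $\sigma=\id$. A {\sl volume cycle} is a $b'$-cycle $c\in B_D$ of weight $\ell$ which is not a boundary. It is {\sl twisted cyclic} if $t_\tau c=c$ for some weight-preserving automorphism $\tau$. The next result is a twisted form of the exactness of graded Calabi-Yau algebras \cite{vdb15}.

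\begin{proposition}\label{cyc}
If $\sigma$ is diagonalizable, there is a volume cycle $c$ such that $t_\sigma c=c$.
\end{proposition}

\Proof We work in weight $\ell$ and write $t=t_\sigma$. Let $I_k$ and $J_k$ be the kernel and the cokernel of $1-t$ on $B_k$. By (\ref{hoch}) the Hochschild complex is the cone of $1-t:(B,b')\to(B,b)$, so there is an exact sequence
\[
H_{k+2}(J,b)\to H_k(I,b')\to H_k(\cala,{}^\sigma\cala)\to H_{k+1}(J,b).
\]
Since $t^k=\sigma^{\otimes k}$ is diagonalizable, $1-t$ is invertible on the invariant complement of the fixed space of $\sigma^{\otimes k}$. On this fixed space $t^k=1$, and $1+t+\dots+t^{k-1}$ intertwines $b$ with $b'$ (\cite{lod}, 2.1.1). In characteristic zero it induces an isomorphism $(J,b)\simeq(I,b')$.

For $k>D$ one has $H_k(\cala,{}^\sigma\cala)=0$ by (R2), so $H_k(J)\simeq H_k(I)$ is a quotient of $H_{k+2}(J)$. As $J_k=0$ for $k>\ell$, descending induction gives $H_{D+1}(J)=0$. Hence $H_D(I)\to H_D(\cala,{}^\sigma\cala)$ is onto. The map $H_D(\cala,{}^\sigma\cala)\to H_D(\cala,\K)=\Tor_D^\cala(\K,\K)$ is also onto, because (R2) identifies it with $H^0(\cala,\cala)\to H^0(\cala,\K)$. So some cycle of $I_D$ is a volume cycle. $\square$\\

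The following lemma recognizes regular pairs.

\begin{lemma}\label{comp}
Let $(w,w')$ be a pair. Assume that $\calf=\calf(w)$ has a second grading by weights $j\geq 0$, preserved by $d$, and that its part $\calf_0$ of weight $0$ satisfies $\cala(\calf_0)=\K$. Let $f:\Omega\to\calf$ be a weight-preserving quasi-isomorphism of differential algebras. Then the transposed map $E\to\cala_+$ induces an isomorphism $\cala(w,w')\simeq\cala$, and $(w,w')$ is regular.
\end{lemma}

\Proof The generators of weight 0 of $\cala(\calf)$ satisfy the relations of $\cala(\calf_0)$, so they vanish and $\cala(\calf)$ is connected graded. Let $\calb$ be a connected graded algebra. The graded homomorphisms $\cala(\calf)\to\calb$ are the families $\alpha_j\in\calf^1_j\otimes\calb_j$, $j\geq 1$, such that
\begin{equation}\label{MCj}
d\alpha_j=\sum_{0<i<j}\alpha_i\alpha_{j-i}.
\end{equation}
The graded homomorphisms $\cala\to\calb$ are the solutions of the same equations in $\Omega$. If (\ref{MCj}) holds in weights $<j$, its right-hand side in weight $j$ is a 2-cocycle. A solution $\alpha_j$ exists if and only if the class of this cocycle vanishes, and it is then unique up to a 1-cocycle. There are no nonzero 1-coboundaries, and $f$ is bijective on $H^1$ and $H^2$. By induction on $j$, it is a bijection between the two sets of solutions. Since $\calb$ is arbitrary, $\cala(\calf)\to\cala$ is an isomorphism.

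The transposed $\calw\to B$ of $f$ is a quasi-isomorphism. Filter $\cala\otimes\calw$ and the bar resolution $\cala\otimes B$ by the weight of the first factor. These filtrations are finite in each total weight, and $\cala\otimes\calw\to\cala\otimes B$ is a quasi-isomorphism on the associated graded complexes. Hence (\ref{Kl}) is exact, and likewise (\ref{Kr}). $\square$

\section{Frobenius models generated in degree 1}

In this section $\cala$ is regular of dimension $D\geq 3$, its Nakayama automorphism $\sigma$ is diagonalizable, and $c$ is a volume cycle with $t_\sigma c=c$. We denote by $\omega$ the linear form on $\Omega$ given by evaluation on $c$. Then $\omega\circ d=0$, and $\omega$ does not vanish on $H^D$.

The algebra $\Omega$ is graded by the triples $(k,j,\lambda)\in\mathbb Z\times\mathbb Z\times\K^\times$, where $k$ is the degree, $j$ the weight and $\lambda$ the eigenvalue of the transposed of $\sigma$. All elements and all subspaces below are homogeneous for this grading. The form $\omega$ is supported in $(D,\ell,1)$. Setting $\chi(x)=(-1)^{(D-1)k}\lambda^{-1}$ for $x$ of type $(k,j,\lambda)$, the identity $t_\sigma c=c$ gives
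\begin{equation}\label{trace}
\omega(xy)=\chi(y)\,\omega(yx).
\end{equation}

We first cut out one half of the cohomology. Order the bidegrees $(k,j)$ lexicographically, and write $H=H_{<}\oplus H_{=}\oplus H_{>}$ according to the position of $(k,j)$ with respect to $(D/2,\ell/2)$. By (R1) the form $\omega$ pairs $H_{>}$ perfectly with $H_{<}$, and $H_{=}$ with itself.

\begin{lemma}\label{half}
There are differential ideals $\gb\subset\ga$ of $\Omega$, zero in weight $0$, with the following properties.\\
$(i)$ $S=\Omega/\ga$ is concentrated in degrees $\leq D-1$ and in weights $\leq\ell$.\\
$(ii)$ $\gb=\{x\in\ga\mid\omega(x\ga)=0\}$.\\
$(iii)$ The natural maps identify $H(\gb)$ with $H_{>}$ and $H_{<}$ with $H(S)$.
\end{lemma}

\Proof Let $k(j)$ be the least integer $k$ such that $(k,j)>(D/2,\ell/2)$. This is a nonincreasing function of $j$, and $2\leq k(j)\leq D-1$ because $D\geq 3$. For $j\leq\ell$ let $\gb_j$ be the sum of $\Omega_j^{>k(j)}$ and of a complement of the coboundaries in $\Omega_j^{k(j)}$. For $j>\ell$ let $\gb_j=\Omega_j$. Then $\gb=\oplus_j\gb_j$ is a subcomplex with cohomology $H_{>}$. It is an ideal because multiplication by $\Omega^1$ raises both the degree and the weight.

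If $D$ or $\ell$ is odd, set $\ga=\gb$. Otherwise set $\ga=\gb\oplus H'$, where $H'$ is a space of cocycles of bidegree $(D/2,\ell/2)$ which maps isomorphically onto $H_{=}$. This is again an ideal, since in this case $k(j)=D/2$ for $j>\ell/2$. Properties $(i)$ and $(iii)$ follow. The products $\gb\ga$ have no component of bidegree $(D,\ell)$, and the pairing is nondegenerate on $H'$. This gives $(ii)$. $\square$\\

Next we enlarge $S$ so that its dual becomes generated in a single degree. By Lemma \ref{gadget} of the appendix there is a finite-dimensional differential algebra $G$, generated in degree 1 and of top degree $D-1$, such that $G_+=G^{\geq 1}$ is acyclic, $\cala(G)=\K$, and
\begin{equation}\label{level}
g\,G^1\neq 0\quad\mbox{for every nonzero $g$ of degree $<D-1$.}
\end{equation}
We give it the weight 0 and the eigenvalue 1, and we let $G'$ be a second copy of it.

Let $M'$ be the quotient of the acyclic complex $S\otimes G_+$ by its part of degree $\geq D$. Choose a complement $T$ of the coboundaries in $M'^{D-1}$, so that $M'/T$ is acyclic. Let $M''=T\otimes G'_+$, where $T$ is now placed in degree 0 and keeps its weights and eigenvalues. Choose a nonzero $\eta\in G'^{D-1}$ and set
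\[
M=(M'\oplus M'')/\{z-z\otimes\eta\mid z\in T\}.
\]
Both $M'$ and $M''$ embed in $M$, and $M/M''=M'/T$. Hence $M$ is acyclic. It is concentrated in degrees $1,\dots,D-1$. We make
\[
P=\Omega\oplus G_+\oplus G'_+\oplus M
\]
into a differential algebra as follows. The unit is that of $\Omega$, and the first three summands keep their products. The algebra $\Omega$ acts on the left of $M'$ through $S$, the algebra $G$ acts on the right of $M'$, and $G'$ acts on the right of $M''$. All other products of elements of positive degree are zero. This is compatible with the identification defining $M$, which takes place in top degree. The projection $\pi:P\to\Omega$ is a homomorphism with acyclic kernel. The ideal $\ga$ of $\Omega$ is an ideal of $P$, and we set $C=P/\ga$.

\begin{lemma}\label{lev}
The algebra $P$ is generated in degree 1. The algebra $C$ is finite-dimensional, concentrated in degrees $\leq D-1$ and in weights $0,\dots,\ell$, and $H(C)=H_{<}$. If $x\in C$ has degree $<D-1$ and $x\,C^1=0$, then $x=0$.
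\end{lemma}

\Proof The bimodule $M$ is generated by $1\otimes G^1$ and $T\otimes G'^1$, which gives the first assertion. The second one follows from Lemma \ref{half}. For the last one, write $x=x_0+g+g'+m'+m''$ with components in $S$, $G_+$, $G'_+$, $M'$ and $M''$. For a nonzero $g_1\in G^1$, the product of $x$ with $1\otimes g_1\in M'$ is $x_0\otimes g_1$. It has degree $\leq D-1$, so its vanishing implies $x_0=0$. Then $x\,G^1=0$ gives $g\,G^1=0$ and $m'G^1=0$, whence $g=m'=0$ by (\ref{level}). In the same way $x\,G'^1=0$ gives $g'=m''=0$. $\square$

\begin{proposition}\label{model}
There are a pair $(w,w')$ of degree $D$ and a quasi-isomorphism $f:\Omega\to\calf(w)$ which satisfy the assumptions of Lemma \ref{comp}, and such that the image of $w$ in $B_D$ is $c$. The algebra $\calf(w)$ is graded by the triples $(k,j,\lambda)$, the map $f$ preserves this grading, and $Q_w$ is the multiplication by $\chi$.
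\end{proposition}

\Proof Let $C^\vee$ be the dual space of $C$, graded so that the dual of the part of type $(k,j,\lambda)$ has type $(D-k,\ell-j,\lambda^{-1})$. It is concentrated in degrees $1,\dots,D$ and in weights $0,\dots,\ell$. For $\varphi\in C^\vee$ and $x,y\in C$ set
\[
(\varphi x)(y)=\varphi(xy),\qquad (x\varphi)(y)=\chi(x)^{-1}\varphi(yx),\qquad (d\varphi)(y)=-(-1)^{\deg\varphi}\varphi(dy).
\]
These formulas make $C^\vee$ a differential bimodule over $C$, hence over $P$. (The Leibniz rule for the left action reduces to $\chi(dx)=(-1)^{D-1}\chi(x)$.) Let $R=P\oplus C^\vee$ be the extension of $P$ in which $C^\vee$ is an ideal of square zero, and extend $\omega$ to $R$ by
\[
\omega(p+\varphi)=\omega(\pi(p))+\varphi(1).
\]
Then $\omega\circ d=0$ and (\ref{trace}) hold on $R$. So the radical $\gr$ of the pairing $\omega(xy)$ is a two-sided differential ideal. We set $\calf=R/\gr$ and we let $f$ be the map $\Omega\subset R\to\calf$.

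\medskip
{\sl The radical.} Let $p+\varphi\in\gr$. Pairing with $C^\vee$ gives $p\in\ga$. Pairing with $\ga$ then gives $p\in\gb$, by Lemma \ref{half} $(ii)$. Pairing with $P$ gives $\varphi=-\rho(p)$, where $\rho:\gb\to C^\vee$ is defined by $\rho(p)(q+\ga)=\omega(p\,\pi(q))$ for $q\in P$. These conditions are also sufficient, so
\[
\gr=\{p-\rho(p)\mid p\in\gb\}.
\]
In particular $\calf$ is finite-dimensional. It is a graded Frobenius algebra of top degree $D$, with $\calf^0=\K$.

\medskip
{\sl Cohomology.} The map induced by $\rho$ in cohomology is the map $H_{>}\to(H_{<})^*$ given by the pairing, so it is bijective. Thus the projection $\gr\to C^\vee$ is a quasi-isomorphism. Since $R=P\oplus C^\vee$ as a complex, it follows that $H(R)=H(P)\oplus H(\gr)$. Hence $P\to\calf$ is a quasi-isomorphism, and so is $f$.

\medskip
{\sl Generation in degree 1.} For $k<D-1$, the orthogonal in $C^k$ of $C^1\cdot(C^\vee)^{D-k-1}$ consists of the $x$ such that $x\,C^1=0$. It is zero by Lemma \ref{lev}. So $C^\vee$ is generated by its part of degree 1. As $P$ is generated in degree 1, the same holds for $R$ and for $\calf$. Therefore $\calf=\calf(w)$ for a preregular form $w$, and $d$ defines a compatible form $w'$. The value of $Q_w$ is given by (\ref{trace}), and $w$ is sent to $c$ because $\omega\circ f=\omega$.

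\medskip
{\sl Weight 0.} Since $\gb_0=0$ one has $\calf_0=R_0$. Let $\alpha\in R^1_0\otimes\calb$ satisfy $d\alpha=\alpha^2$. The projections of $R$ onto $G$ and $G'$ are homomorphisms and $\cala(G)=\K$, so the components of $\alpha$ in $G$ and $G'$ vanish. The image of $\alpha$ in $P\otimes\calb$ then lies in $M^1\otimes\calb$. Its square is zero, so it is a cocycle, and it vanishes because $M$ is acyclic with $M^0=0$. Thus $\alpha\in C^\vee\otimes\calb$, and for the same reason $\alpha$ is a cocycle. The part of weight 0 of $C^\vee$ is dual to the part of weight $\ell$ of $C$. The latter is acyclic because $H_\ell=H^D\subset H_{>}$ by (R1). As $(C^\vee)^0=0$ we get $\alpha=0$, that is $\cala(\calf_0)=\K$. $\square$

\section{Regular algebras associated with multilinear forms}

\begin{theorem}\label{main}
Let $\cala$ be a connected graded algebra and let $D\geq 3$. The following conditions are equivalent.\\
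$(i)$ $\cala$ is Gorenstein of global dimension $D$ and its Nakayama automorphism $\sigma$ is diagonalizable.\\
$(ii)$ $\cala\simeq\cala(w,w')$ for a regular pair $(w,w')$ of degree $D$ such that $Q_w$ is diagonalizable.\\
Under these conditions one can choose the pair, and weights $\geq 0$ for the generators, so that the isomorphism preserves the weights and $1\otimes\bar w$ is a nontrivial Hochschild $D$-cycle with values in ${}^\sigma\cala$. The algebra $\cala$ is Calabi-Yau if and only if one can take $Q_w=(-1)^{D-1}\id$.
\end{theorem}

\Proof Assume $(i)$. Proposition \ref{cyc} gives a volume cycle $c$ with $t_\sigma c=c$. Proposition \ref{model} and Lemma \ref{comp} then give a regular pair with $Q_w$ diagonalizable and a weight-preserving isomorphism $\cala(w,w')\simeq\cala$ for which $\bar w=c$. The automorphism $\tau$ of Proposition \ref{vol} is $\sigma$, by the definition of $\chi$. If $\sigma=\id$, all the eigenvalues $\lambda$ of Section 4 are equal to 1, so $Q_w=(-1)^{D-1}\id$.

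Assume $(ii)$. Then $\cala$ is regular of dimension $D$ by Proposition \ref{conv}. Let $\tau$ be as in Proposition \ref{vol}, so that $H_D(\cala,{}^\tau\cala)\to H_D(\cala,\K)$ is not zero. Apply (R2) to the bimodule ${}^{\tau\sigma^{-1}}\cala$. One obtains an element $a\in 1+\cala_+$ such that $\tau\sigma^{-1}(x)\,a=a\,x$ for all $x\in\cala$. Comparing the terms of lowest weight gives $\tau(x)\in\sigma(x)+\cala_{>j}$ for $x\in\cala_j$. So $\tau$ preserves the filtration by the $\cala_{\geq j}$ and induces $\sigma$ on the successive quotients. Now $\tau$ is diagonalizable since $Q_w$ is, and therefore $\sigma$ is diagonalizable. If $Q_w=(-1)^{D-1}\id$ then $\tau=\id$ and $\sigma=\id$. $\square$\\

By Proposition \ref{hom}, an algebra satisfying $(i)$ is $\cala(\tilde w,2)/(h-1)$ for a single preregular $(D+1)$-linear form $\tilde w$. With one more variable, no assumption on $\sigma$ is needed.

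\begin{corollary}\label{all}
Let $\cala$ be any connected graded algebra which is Gorenstein of global dimension $D\geq 2$. There is a regular pair $(w,w')$ of degree $D+1$, with $Q_w=(-1)^D\id$, such that $\cala\simeq\cala(w,w')/(x^0)$, where the generator $x^0$ is normal and is not a zero divisor. Consequently
\[
\cala\simeq\cala(\tilde w,2)/(x^0,\,h-1)
\]
for a preregular $(D+2)$-linear form $\tilde w$ and two generators $x^0$, $h$ of $\cala(\tilde w,2)$.
\end{corollary}

\Proof The skew polynomial extension $\hat\cala$ of $\cala$ by its Nakayama automorphism is Calabi-Yau of dimension $D+1$ (\cite{gk}, Theorem 1.1). It is connected graded if the new variable has weight 1. Apply Theorem \ref{main} to $\hat\cala$. The image of $E$ is a graded generating subspace, so it contains $\hat\cala_1$, and one can choose the basis of $E$ so that $x^0$ is sent to the new variable. The last assertion follows from Proposition \ref{hom}. $\square$

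\section{Examples}

\subsection{Koszul algebras and enveloping algebras}

The regular pairs with $w'=0$ are those of the quadratic case of \cite{dv}, since (\ref{Kl}) is then a linear resolution. So the correction $w'$ cannot be avoided outside the Koszul case. If $\mathfrak g$ is a positively graded Lie algebra of dimension $D$, its enveloping algebra is $\cala(\varepsilon,w')$, where $\varepsilon$ is a volume form on $\mathfrak g^*$ and $w'$ encodes the bracket. Here $\calf(\varepsilon)=\wedge\mathfrak g^*$ and (\ref{Kl}) is the Chevalley-Eilenberg resolution. Theorem \ref{main} gives a resolution of this shape for every regular algebra of dimension $\geq 3$ with diagonalizable Nakayama automorphism.

\subsection{The case $\ell=D+1$}

For a regular algebra one has $\ell\geq D$, with equality in the quadratic Koszul case. In the next case there is an exact criterion, valid for every Nakayama automorphism, and no auxiliary generator is needed.

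\begin{proposition}\label{exc1}
Let $\cala$ be regular of dimension $D$, generated in weight 1, with $\ell=D+1$. Then $\cala\simeq\cala(w,w')$ for a regular pair if and only if $\cala$ has a twisted cyclic volume cycle. In that case one can take $E\subset\cala_1\oplus\cala_2$ and take this cycle for $w$.
\end{proposition}

\Proof Let $\omega$ be the evaluation on a twisted cyclic volume cycle. The radical of $\omega(xy)$ is a two-sided differential ideal of $\Omega$. The quotient $\calf$ is Frobenius and generated in degree 1, and $\calf_0=\K$. By duality $\calf^k_j=0$ unless $j=k$ or $j=k+1$. The map $H\to H(\calf)$ is injective by (R1). It is onto in the bidegrees $(k,k)$ because $\Omega^k_k$ consists of cocycles. Both $H$ and $H(\calf)$ satisfy Poincar\'e duality, so their dimensions also agree in the bidegrees $(k,k+1)$. Lemma \ref{comp} applies.

Conversely let $\cala\simeq\cala(w,w')$ for a regular pair, which has degree $D$ by Proposition \ref{conv}. Let $\tau$ and $\bar w$ be as in Proposition \ref{vol}. The automorphism $\tau$ preserves the ideals $\cala_+^j=\cala_{\geq j}$, so it has an associated weight-preserving automorphism $\tau_0$. The components of $\bar w$ have weights $\geq D$. The one of weight $D$ is zero, since $B_D$ has neither homology nor boundaries in that weight. So the component of weight $\ell$ is the lowest one. It is a volume cycle, and it is fixed by $t_{\tau_0}$. $\square$\\

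For instance let $\cala=\cala(u,3)$ be a cubic regular algebra of dimension 3, such as the Yang-Mills algebra, with $u\in\cala_1^{\otimes 4}$. Let $u_{211}$, $u_{121}$ and $u_{112}$ be the elements of $B_3$ obtained from $u$ by multiplying two adjacent factors. Their sum is a twisted cyclic cycle. It is not a boundary, because $\cala_2=\cala_1\otimes\cala_1$ and the boundaries of weight 4 are of the form $v_{211}-v_{121}+v_{112}$. The corresponding presentation (\ref{rel}) rewrites the cubic equations as a quadratic system, with products of two generators as new unknowns.

\section{A semi-cross product without cyclic volume form}

Let $\calb$ be the Ore extension of the polynomial algebra $\K[v,x,y,z]$ by an element $u$ such that
\[
[u,v]=z,\qquad [u,x]=y^2,\qquad [u,y]=[u,z]=0 ,
\]
where $u,v,x,y$ have weight 1 and $z$ has weight 2. This is a noetherian regular algebra of polynomial growth, generated in weight 1, with $D=5$ and $\ell=6$. The formulas
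\[
\delta(v)=x,\qquad\delta(z)=y^2,\qquad\delta(u)=\delta(x)=\delta(y)=0
\]
respect the relations and define a locally nilpotent derivation of $\calb$. It acts as a derivation on tensors, hence on the bar complex, and by transposition on $\Omega(\calb)$.

\begin{lemma}\label{noinv}
No volume cycle of $\calb$ is annihilated by $\delta$.
\end{lemma}

\Proof Let $\Gamma$ be the graded tensor product of the exterior algebra on $U,V,X,Z$ and of the free algebra on $Y_1,Y_2,\dots$. All these generators have degree 1, and their weights are those of $u,v,x,z$ and $y,y^2,\dots$. Define a differential on $\Gamma$ by $dU=dV=dX=0$ and
\[
dZ=UV,\qquad dY_2=Y_1^2+UX,\qquad dY_j=\sum_{0<i<j}Y_iY_{j-i}\quad(j\neq 2).
\]
Let $\delta$ be the derivation of $\Gamma$ with $\delta X=V$ and $\delta Y_2=Z$ which vanishes on the other generators. It commutes with $d$. The formal sum
\[
\alpha=U\otimes u+V\otimes v+X\otimes x+Z\otimes z+\sum_{j\geq 1}Y_j\otimes y^j
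\]
satisfies $d\alpha=\alpha^2$ and $(\delta\otimes\id)\alpha=(\id\otimes\delta)\alpha$. So $\varphi\mapsto(\id\otimes\varphi)\alpha$, for $\varphi\in\Omega^1(\calb)$, extends to a homomorphism of differential algebras $f:\Omega(\calb)\to\Gamma$ which commutes with $\delta$.

Filter $\Gamma$ by the degree in $U,V,X,Z$. The associated graded complex is the tensor product of the exterior algebra with $\Omega(\K[y])$, and the cohomology of the latter has the basis $1,Y_1$. It follows that the cohomology of $\Gamma$ in weight 6 is 1-dimensional and is spanned by the class of $ZUXY_1V$. Being nilpotent, $\delta$ acts on it by zero.

Let $v^*,y^*$ be elements of the basis dual to $u,v,x,y$. The cocycle $(y^*)^5v^*$ is annihilated by $\delta$. It has degree $6>D$, so it is equal to $d\varphi$ for some $\varphi\in\Omega^5_6(\calb)$, and $\delta\varphi$ is a cocycle. In $\Gamma$ the element
\[
\varphi_0=Y_2(Y_1^2-UX)Y_1V
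\]
satisfies $d\varphi_0=Y_1^5V=df(\varphi)$. So $f(\varphi)-\varphi_0$ is a cocycle, and $f(\delta\varphi)$ is cohomologous to $\delta\varphi_0$. Using $V^2=0$ one finds
\[
\delta\varphi_0=Z(Y_1^2-UX)Y_1V,\qquad d(ZY_2Y_1V)=-Z(Y_1^2+UX)Y_1V .
\]
Thus $f(\delta\varphi)$ is cohomologous to $-2ZUXY_1V$, and $\delta\varphi$ is not a coboundary. Its class spans $\Ext^5_\calb(\K,\K)$. For every volume cycle $c$ one has therefore $\langle\varphi,\delta c\rangle=\langle\delta\varphi,c\rangle\neq 0$. $\square$\\

Let $g=\exp\delta$ and let $\cala=\calb(g)$ be the semi-cross product of $\calb$ by $g$ (\cite{dv}, Section 7), that is $\calb$ with the product $a\bullet a'=a\,g^j(a')$ for $a\in\calb_j$. By \cite{zha} it is again a noetherian regular algebra of polynomial growth, generated in weight 1, with $D=5$ and $\ell=6$.

\begin{theorem}\label{counter}
The algebra $\cala=\calb(g)$ has no twisted cyclic volume cycle. It is not isomorphic to $\cala(w,w')$ for any regular pair $(w,w')$.
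\end{theorem}

\Proof By Proposition \ref{exc1} it is enough to prove the first assertion. For $a_i$ of weight $j_i$, the map
\[
\Phi(a_1\otimes a_2\otimes\dots\otimes a_k)=a_1\otimes g^{j_1}(a_2)\otimes\dots\otimes g^{j_1+\dots+j_{k-1}}(a_k)
\]
is an isomorphism of the bar complex of $\cala$ onto that of $\calb$. It commutes with $g$, which is an automorphism of both algebras. Let $\gamma$ be the transposed of $g$. Then $\Phi$ identifies the Yoneda algebra of $\cala$ with the Yoneda algebra $H$ of $\calb$, equipped with the product $\varphi\bullet\psi=\varphi\,\gamma^{-j}(\psi)$ for $\varphi$ of weight $j$.

Define $\nu_\calb\in GL(H^1)$ by $\psi\varphi=\nu_\calb(\varphi)\psi$ for $\varphi\in H^1$ and $\psi\in H^4=H^4_5$, and define $\nu_\cala$ in the same way with the product $\bullet$. Since $\gamma$ is unipotent, it is the identity on $H^5$. Hence
\[
\psi\bullet\varphi=\gamma^{-1}(\psi)\,\gamma^{-6}(\varphi)=\nu_\calb(\gamma^{-6}\varphi)\bullet\psi ,
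\]
that is $\nu_\cala=\nu_\calb\gamma^{-6}$ (compare \cite{rrz}, Theorem 0.3). The map $\nu_\calb$ commutes with the action of all weight-preserving automorphisms of $\calb$. These include $g$ and a torus which acts on $u,v,x,y$ by four distinct characters. So $\nu_\calb$ is diagonal, and the unipotent part of $\nu_\cala$ is $\gamma^{-6}$.

Suppose that $c$ is a volume cycle of $\cala$ with $t_\tau c=c$ for a weight-preserving automorphism $\tau$. Evaluating products of cocycles on $c$ shows that the transposed of $\tau$ on $\cala_1$ is $\nu_\cala^{-1}$. The unipotent part of $\tau$ is an automorphism of $\cala$ which agrees with $g^6$ on $\cala_1$, so it is $g^6$. Now $c$ is fixed by $t_\tau^5=\tau^{\otimes 5}$, and therefore by the unipotent part of this operator. So $\Phi(c)$ is a volume cycle of $\calb$ fixed by $g^6=\exp 6\delta$. It is annihilated by $\delta$, which contradicts Lemma \ref{noinv}. $\square$

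\section{Further prospect}

In the Koszul case the form of \cite{dv} is unique up to a factor. Here the differential algebra $\calf(w)$ is determined by $\cala$ only up to quasi-isomorphism. The generators of weight 0 introduced in Section 4 serve only to obtain generation in degree 1. Proposition \ref{exc1} shows that they can be avoided for the algebras generated in weight 1 with $\ell=D+1$. We do not know whether, under the assumptions of Theorem \ref{main}, one can always take for $E$ a graded subspace of $\cala_+$.

Theorem \ref{counter} shows that Theorem \ref{main} becomes false if the word ``diagonalizable'' is deleted from both of its conditions. Some algebras with a nondiagonalizable Nakayama automorphism do come from regular pairs, for instance the quadratic Koszul ones. For those generated in weight 1 with $\ell=D+1$, the existence of a twisted cyclic volume cycle is the only obstruction. Whether this remains so for larger $\ell$ is left open.

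\section*{Appendix: Acyclic algebras presenting the ground field}
\addcontentsline{toc}{section}{Appendix: Acyclic algebras presenting the ground field}

\begin{lemma}\label{gadget}
For each $n\geq 2$ there is a finite-dimensional differential algebra $G$, generated in degree 1 and of top degree $n$, such that $H(G)=\K$, $\cala(G)=\K$, and $g\,G^1\neq 0$ for every nonzero $g$ of degree $<n$.
\end{lemma}

\Proof For $n=2$ let $G$ be generated by $a$ and $b$, with $ab+ba=0$, $b^2=0$ and $G^3=0$. Set $da=ab$ and $db=a^2$, so that $d:G^1\to G^2$ is bijective. Right multiplication by $a$ is injective on $G^1$. For $\alpha=a\otimes p+b\otimes q$ the equation $d\alpha=\alpha^2$ reads
\[
p=[p,q],\qquad q=p^2 ,
\]
which forces $p=q=0$.

The graded tensor product of two algebras with the required properties has them also, and the top degrees add. Indeed its cohomology is given by the K\"unneth formula, a solution of $d\alpha=\alpha^2$ projects to a solution in each factor, and the space annihilated on the right by all elements of degree 1 is the tensor product of the corresponding spaces of the factors. So it remains to treat $n=3$.

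Let $G$ be the algebra above for $n=2$. Divide $G\otimes G$ by its part of degree 4 and by the elements $dx\otimes y+x\otimes dy$ with $x,y\in G^1$. This ideal is acyclic because $d(dx\otimes y+x\otimes dy)=2\,dx\otimes dy$. The quotient agrees with $G\otimes G$ in degrees $\leq 2$, and $G^2\otimes G^1$ maps isomorphically onto its part of degree 3. Only the last property in degree 2 has to be checked. Let
\[
g=dx\otimes 1+a\otimes y_1+b\otimes y_2+1\otimes dy,\qquad x,y,y_1,y_2\in G^1 ,
\]
be annihilated on the right by all elements of degree 1. In the quotient one has
\[
g\,(a\otimes 1)=-a^2\otimes y_1-ab\otimes(y-y_2),\qquad g\,(b\otimes 1)=-ab\otimes y_1-a^2\otimes y ,
\]
so $y_1=y_2=y=0$. Then $g\,(1\otimes a)=dx\otimes a$, so $x=0$. $\square$

\end{document}
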